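\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=.8cm,label=\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\THR}{THR}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tran}{tran}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
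\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\uD}{\underline{\mathfrak{D}}^{-1}}

\begin{document}
\begin{center}\LARGE{Real topological Hochschild homology of number rings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This paper determines the genuine $\Z/2$-equivariant homotopy type of $\THR(\cO_L)$ for every number field $L$ with an arbitrary involution, with no restriction on ramification. It is a wedge of suspended Eilenberg-MacLane spectra, whose coefficients are built from the inverse differents of $L$ and of its fixed field. For non-trivial involutions we calculate the homotopy groups of the fixed points and the homotopy ring of the geometric fixed points. We then show that $\THR(\cO_L)$ is equivalent to an explicit square-zero extension of a free algebra if and only if the involution is trivial or weakly ramified. In particular we obtain the bigraded homotopy ring of $\THR(\Z)$.
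\end{abstract}

\tableofcontents

\section*{Introduction}
\phantomsection\addcontentsline{toc}{section}{Introduction}

The topological Hochschild homology of the ring of integers $\cO_L$ of a number field is governed by ramification. Lindenstrauss and Madsen \cite{LM} proved that its higher homotopy groups lie in odd degrees, where $\THH_{2k-1}(\cO_L)\cong\fD_L^{-1}/k\cO_L$ and $\fD_L$ is the different of $L$ over $\Q$. An involution of $L$ refines this spectrum to a genuine $\Z/2$-spectrum $\THR(\cO_L)$, the real topological Hochschild homology of Hesselholt and Madsen. Its fixed points receive a trace from the Hermitian $K$-theory of $\cO_L$.

Dotto, Moi, Patchkoria and Reeh \cite{DMPR} expressed $\THR$ as a smash product over the norm. They used this to calculate $\THR(\F_p)$, $\THR(\Z)[\frac12]$ and the homotopy ring of $\Phi^{\Z/2}\THR(\Z)$. They conjectured a formula for $\THR(\Z)$, and raised the problem of finding its bigraded homotopy ring. The conjecture was proved by Hahn and Wilson in the appendix of \cite{HKZ}. Perfect fields are treated in \cite{DMP} and perfectoid rings in \cite{HP}. Park \cite{Park} filtered $\THR$ of a quasisyntomic ring with graded pieces given by prismatic cohomology (see also \cite{AKKQ}). These calculations concern the trivial involution. For rings with involution there is a Hochschild-Kostant-Rosenberg filtration on real Hochschild homology \cite{Yang}, but to our knowledge $\THR$ has not been determined even for $\Z[i]$ with complex conjugation. The purpose of this paper is to carry out the calculation for all rings of integers and all involutions.
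\\

Let $w$ be an automorphism of $L$ with $w^2=1$, possibly the identity, and let $K$ be its fixed field. We write $\bar b=w(b)$, $\Tr(b)=b+\bar b$ and $\Nm(b)=b\bar b$. The two inverse differents form a Mackey functor $\uD$, with underlying group $\fD_L^{-1}$ and fixed-level group $\fD_K^{-1}$. Its restriction is the inclusion and its transfer is $\Tr$. It contains the fixed-point Mackey functor $\underline{\cO}_L$, and we set $\uD/k=\uD/k\underline{\cO}_L$. The following is proved in \S\ref{secadd}.

\begin{theorem*}
For every number field $L$ and every involution $w$, there is an equivalence of genuine $\Z/2$-equivariant $H\cO_L$-modules
\[
\THR(\cO_L)\simeq H\cO_L\vee\bigvee_{k\geq1}\Sigma^{2k-1,k}H(\uD/k).
\]
\end{theorem*}

For $L=\Q$ this is the theorem of Hahn and Wilson, and for trivial $w$ the summands correspond to the graded pieces of Park's filtration. The essential new case is that of a non-trivial involution which ramifies above $2$. There $\fD_K^{-1}$ is strictly smaller than the group of $w$-invariants of $\fD_L^{-1}$. The theorem gives closed formulas for the homotopy groups of the fixed points (Corollary \ref{corfix}). For instance, if $w$ is non-trivial then
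\[
\pi_{2j}(\THR(\cO_L)^{\Z/2})\cong(\cO_K/\Tr\cO_L)^{\oplus 2j}\qquad\text{for all }j\geq1.
\]

We now turn to the multiplication. Let $H\cO_L[x]$ be the free associative $H\cO_L$-algebra on $S^{2,1}$. The derivation $d/dx$, with values in $\uD[x]$, defines a square-zero extension $\cR(\cO_L)$ of this algebra (Definition \ref{defmodel}). It is an equivariant and global form of the differential graded algebra which Krause and Nikolaus \cite{KN} use to describe $\THH_\ast$ of a discrete valuation ring. Its underlying module is the wedge above, so it is natural to ask whether it models $\THR(\cO_L)$ as a ring. We settle this in \S\ref{secmult}. Recall that the quadratic extension $L/K$ is \emph{weakly ramified} if its second ramification groups are trivial, or equivalently if the relative different $\fD_{L/K}$ is not divisible by the cube of a prime.

\begin{theorem*}
There is an equivalence of associative $\Z/2$-equivariant $H\cO_L$-algebras $\THR(\cO_L)\simeq\cR(\cO_L)$ if and only if $w$ is trivial or $L/K$ is weakly ramified.
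\end{theorem*}

The equivalence thus holds for $\Z$ and for all cyclotomic rings with complex conjugation, and it fails for $\Z[\sqrt2]$ with its Galois involution. In Corollary \ref{corring} we deduce the full bigraded ring $\pi_{\ast,\ast}\THR(\cO_K)$ for the trivial involution. The case $K=\Q$ solves the problem of \cite[\S5.4]{DMPR}. The ``only if'' direction rests on the following calculation from \S\ref{secgeom}.

\begin{theorem*}
Suppose that $w$ is non-trivial, and let $A\subset B$ be the localization of $\cO_K\subset\cO_L$ at a ramified prime above $2$. There is an $A$-basis $c,\delta$ of $B$ with $\Tr(\delta)=0$, and an isomorphism of graded rings
\[
\pi_\ast\Phi^{\Z/2}\THR(B)\cong\frac{(A/\Tr B)[b_1,b_2,y_1,y_2,\varepsilon]}{\big(y_i^2=\Nm(\delta)b_i,\ \ \varepsilon^2=\Nm(c)(b_1+b_2)\big)},
\]
where $|b_i|=2$ and $|y_i|=|\varepsilon|=1$.
\end{theorem*}

To prove the first theorem we calculate $\THR$ with coefficients in a residue field, and lift the answer to a cell structure. The cells are representation spheres, and the odd-dimensional ones depend on whether $w$ is trivial. As in the argument of Hahn and Wilson, the attaching maps are then determined by the underlying spectrum for degree reasons. For the second theorem we adapt the method of working relative to a uniformizer from \cite{BMS} and \cite{KN} (see also \cite{Berman}). When $w$ is non-trivial we replace the uniformizer by a unit of norm one, and this is where weak ramification enters.

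Our equivalences depend on choices, and we do not address commutative structures. When $L/K$ is not weakly ramified we determine the homotopy type and the homotopy ring of the geometric fixed points, but we do not give a model for the ring spectrum.

\subsection*{Notation and conventions}

We put $G=\Z/2$ and work in the $\infty$-category of genuine $G$-spectra, so all smash products, limits and colimits are derived. We abbreviate the geometric fixed points by $\Phi$ and the multiplicative norm by $N$. A $G$-spectrum is connective precisely when its underlying spectrum and its geometric fixed points are.

The sign representation is $\sigma$, and $\rho=1+\sigma$. We write $\pi_UX=[S^U,X]^G$ for a virtual representation $U$. The bidegree $(n,k)$ stands for $(n-k)+k\sigma$, so that $\Sigma^{2k-1,k}=\Sigma^{k\rho-1}$. If $M$ is an abelian group with involution, $\underline M$ is its fixed-point Mackey functor and $HM=H\underline M$. We do not distinguish between a ring and its non-equivariant Eilenberg-MacLane spectrum. We identify differential graded algebras with $\Z$-algebra spectra by \cite{Shipley}.

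\section{Background}

\subsection{Results on \texorpdfstring{$\THR$ and $\THH$}{THR and THH}}\label{secfacts}

We will use the following known results.
\begin{enumerate}
\item For a genuine commutative $G$-ring spectrum $R$, the spectrum $\THR(R)$ is the augmented commutative $R$-algebra $R\wedge_{NR}R$ \cite[\S2, \S4.1]{DMPR}. In particular $\THR$ preserves pushouts of such rings, and $\Phi\THR(R)\simeq\Phi R\wedge_R\Phi R$. Here $R$ acts through the Frobenius map $R\simeq\Phi NR\to\Phi R$. For a commutative monoid with involution $\Pi$ we have $\THR(\Sph[\Pi])\simeq\Sph[B^{di}\Pi]$, where $B^{di}$ is the dihedral bar construction \cite[\S5.2]{DMPR}.
\item The non-zero homotopy groups of $\THH(\cO_L)$ are $\cO_L$ in degree $0$ and the modules $\fD_L^{-1}/k\cO_L$ in degrees $2k-1$, for $k\geq1$ \cite[Theorems 1.1 and 5.1]{LM}.
\item If $A\to B$ is \'etale, then $B\wedge_A\THH(A)\simeq\THH(B)$ \cite[\S3.2]{GH}.
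\item For a finite field $\kappa$ with the trivial involution, $\THR(\kappa)\simeq\bigvee_{k\geq0}\Sigma^{k\rho}H\kappa$ is the free associative $H\kappa$-algebra on $S^\rho$. This is \cite[\S5.3]{DMPR} for $\F_p$. The general case is in \cite{DMP} and \cite[Theorem 1.2]{HP}.
\end{enumerate}

\subsection{Eilenberg-MacLane spectra}

Let $M$ be a Mackey functor and $q\geq0$. By the standard cell structure on $S^{q\sigma}$, the groups $\pi_{i-q\sigma}HM$ and $\pi_{q\sigma-i}HM$ are respectively the $i$-th homology and the $i$-th cohomology of the complexes
\begin{equation}\label{chains}
\begin{aligned}
&M(G/G)\xleftarrow{\tran}M(G/e)\xleftarrow{1-w}M(G/e)\xleftarrow{1+w}\cdots\longleftarrow M(G/e),\\
&M(G/G)\xrightarrow{\ \res\ }M(G/e)\xrightarrow{1-w}M(G/e)\xrightarrow{1+w}\cdots\longrightarrow M(G/e),
\end{aligned}
\end{equation}
concentrated in degrees $0,\dots,q$. In particular
\begin{equation}\label{vanish}
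\begin{gathered}
\pi_{i+q\sigma}HM=0=\pi_{-i-q\sigma}HM\quad\text{for }i>0,\ q\geq0,\\
\pi_{q\sigma}HM=\ker(\res)\quad\text{for }q\geq1,\qquad\qquad\pi_{\sigma-1}HM=\coker(\res).
\end{gathered}
\end{equation}
Moreover $\pi_i\Phi HM=\pi_{i-q\sigma}HM$ for $q>i$, and so $\pi_0\Phi HM=\coker(\tran)$.

\subsection{Localization and the inverse different}\label{seclocal}

Fix a non-zero prime $\fp$ of $\cO_K$, and let $A\subset B$ be the localization of $\cO_K\subset\cO_L$ at $\fp$. We write $\fD_A$ and $\fD_B$ for the localized differents, and we keep the notation $\uD$ for the localized Mackey functor.

\begin{lemma}\label{localize}
The map $HB\wedge_{H\cO_L}\THR(\cO_L)\to\THR(B)$ is an equivalence. If $w$ is non-trivial and $\fp$ is unramified in $L$, then so are the maps
\[HB\wedge_{HA}\THR(A)\to\THR(B)\qquad\text{and}\qquad HB\wedge_{HA}H\fD_A^{-1}\to H\uD.\]
\end{lemma}

\begin{proof}
The first map is an underlying equivalence because $\THH$ commutes with localization. The Frobenius map sends $r\in\cO_K$ to the class of $r^2$ in $\pi_0\Phi H\cO_L$. Thus $\Phi HB$ is also the localization of $\Phi H\cO_L$ for the Frobenius module structure, and the first map is an equivalence on geometric fixed points by \S\ref{secfacts} i).

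In the unramified case $B$ is \'etale over $A$, so the second map is an underlying equivalence. Since $\Tr B=A$, the ring $\Phi HB$ is zero, and so are the geometric fixed points of all $HB$-modules. For the third map, a generator $\lambda$ of $\fD_A^{-1}$ also generates $\fD_B^{-1}$, and hence $\uD=\lambda\underline B$.
\end{proof}

Two cases remain, and to each of them we attach a one-dimensional representation $V$:
\begin{itemize}
\item[(T)] $w$ is trivial, and $V=\sigma$;
\item[(R)] $w$ is non-trivial, $\fp$ ramifies in $L$, and $V=1$.
\end{itemize}
In both cases $B$ is a discrete valuation ring. We let $\fm$ be its maximal ideal, $\varpi$ a uniformizer and $n=\varpi\bar\varpi$. The rings $A$ and $B$ have the same residue field $\kappa$, on which $w$ acts trivially. There is therefore a cofiber sequence $H\fm\to HB\to H\kappa$.

In case (R) the element $n$ is a uniformizer of $A$, we have $B=A\oplus A\varpi$, and $\fD_B=(\varpi-\bar\varpi)\fD_AB$. We let $d$ be the valuation of $\varpi-\bar\varpi$ in $B$. It equals $1$ precisely when $\kappa$ has odd characteristic, and $L/K$ is weakly ramified precisely when $d\leq2$ at all ramified primes (see \cite[Chapters I, III, IV]{Serre}).

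\begin{lemma}\label{different}
In cases {\rm(T)} and {\rm(R)} there is an equivalence of $HB$-modules $H\uD\simeq\Sigma^{V-\sigma}HB$.
\end{lemma}

\begin{proof}
In case (T) the ideal $\fD_A^{-1}$ is principal. In case (R), dualizing $G_+\to S^0\to S^\sigma$ shows that $\Sigma^{1-\sigma}HB$ is the cofiber of $HB\to G_+\wedge HB$. This map is the diagonal $B\to B\oplus B$ on underlying groups, and the inclusion $A\to B$ on the fixed level.

Let $\lambda$ generate $\fD_A^{-1}$. Then $\mu=\lambda/(\varpi-\bar\varpi)$ generates $\fD_B^{-1}$, and $\bar\mu=-\mu$. Consider the map $G_+\wedge HB\to H\uD$ adjoint to $\mu$. On underlying groups it sends $(b,b')$ to $(b-b')\mu$, so it is onto with kernel the diagonal. On the fixed level it sends $b=a_0+a_1\varpi$ to $\Tr(b\mu)=a_1\lambda$, so it is onto with kernel $A$.
\end{proof}

\section{The homotopy type of \texorpdfstring{$\THR(\cO_L)$}{THR(O)}}\label{secadd}

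The aim of this section is to prove the following.

\begin{theorem}\label{thmadd}
For every number field $L$ with involution, there is an equivalence of $H\cO_L$-modules
\[\THR(\cO_L)\simeq H\cO_L\vee\bigvee_{k\geq1}\Sigma^{k\rho-1}H(\uD/k).\]
\end{theorem}

Until the end of the proof we assume that we are in case (T) or (R). We let $\overline T$ be the cofiber of the unit $HB\to\THR(B)$. The augmentation gives a splitting $\THR(B)\simeq HB\vee\overline T$.

\subsection{Coefficients in the residue field}

\begin{prop}\label{residue}
There is a set $J$ of positive integers and an equivalence of $H\kappa$-modules
\[H\kappa\wedge_{HB}\overline T\simeq\bigvee_{k\in J}\big(\Sigma^{(k-1)\rho+V}H\kappa\vee\Sigma^{k\rho}H\kappa\big).\]
\end{prop}

The difference between the two cases comes from the next lemma.

\begin{lemma}\label{koszul}
The fiber $F$ of the canonical map $N\kappa\wedge_{NB}HB\to H\kappa$ is equivalent to $\Sigma^VH\kappa$ as an $N\kappa$-module.
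\end{lemma}

\begin{proof}
Let $\Sph[z]=\Sph[\N]$ map to $B$ by $z\mapsto\varpi$ and to $\Sph$ by $z\mapsto0$, so that $\kappa\simeq B\wedge_{\Sph[z]}\Sph$. Its norm is $P=\Sph[z,\bar z]=\Sph[\N\times\N]$, with the flip action. Since the norm preserves pushouts of commutative rings,
\[N\kappa\wedge_{NB}HB\simeq\Sph\wedge_PHB.\]
The monomials of $P$ which are not divisible by $z\bar z$ are $1$ and the free orbits $\{z^i,\bar z^i\}$ for $i\geq1$. This gives a cofiber sequence of $P$-modules $G_+\wedge P/\bar z\to P/z\bar z\to\Sph$, whose first map is adjoint to multiplication by $z$. Smashing with $HB$ we obtain a cofiber sequence
\[G_+\wedge H\kappa\longrightarrow H(\underline B/n\underline B)\longrightarrow\Sph\wedge_PHB.\]
It follows that $F$ is the cofiber of the map
\[G_+\wedge H\kappa\longrightarrow H(\underline\fm/n\underline B)\]
adjoint to the isomorphism $\varpi\colon\kappa\to\fm/\fm^2$.

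In case (T) the Mackey functor $\underline\fm/n\underline B$ is constant. The map is then $(G_+\to S^0)\wedge H\kappa$, and $F\simeq\Sigma^\sigma H\kappa$. In case (R) the fixed level of $\underline\fm/n\underline B$ is zero, since $n$ is a uniformizer of $A$. The map is then onto as a map of Mackey functors. Its kernel is one-dimensional over $\kappa$ at both levels and has injective restriction, so it is constant. Hence $F\simeq\Sigma H\kappa$.

It remains to identify the module structure. As $N\kappa$ is connective, the module $\Sigma^{-V}F$ is determined by the action of $\underline\pi_0N\kappa$ on its only homotopy Mackey functor. The restriction of this Mackey functor is bijective, so it is enough to know the action of $\kappa\otimes\kappa$ on the underlying group. For $b\in B$, the elements $b\otimes1$ and $1\otimes\bar b$ act in the same way on the underlying homotopy groups of $N\kappa\wedge_{NB}HB$. Since $w$ is trivial on $\kappa$, the action factors through the multiplication $\kappa\otimes\kappa\to\kappa$, as it does for $H\kappa$.
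\end{proof}

\begin{proof}[Proof of \ref{residue}]
We have
\[H\kappa\wedge_{HB}\THR(B)\simeq H\kappa\wedge_{NB}HB\simeq H\kappa\wedge_{N\kappa}(N\kappa\wedge_{NB}HB).\]
By Lemma \ref{koszul}, the map from this spectrum to $\THR(\kappa)$ has fiber $\Sigma^V\THR(\kappa)$. We divide out the units and use \S\ref{secfacts} iv). This exhibits $H\kappa\wedge_{HB}\overline T$ as the fiber of a map of $H\kappa$-modules
\[\bigvee_{k\geq1}\Sigma^{k\rho}H\kappa\longrightarrow\bigvee_{l\geq0}\Sigma^{l\rho+V+1}H\kappa,\]
with components in $\pi_{(k-l)\rho-V-1}H\kappa$. The restriction of $\underline\kappa$ is bijective, so \eqref{vanish} shows that $\pi_{j\rho-2}H\kappa=0$ for all $j$, and that $\pi_{j\rho}H\kappa=0$ for $j\neq0$.

In case (R) the map is therefore null, and $J$ consists of all positive integers. In case (T) the map is a wedge of self-maps of the modules $\Sigma^{k\rho}H\kappa$. Each of these is given by an element of $\kappa$, and we let $J$ be the set of those $k$ for which this element is zero.
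\end{proof}

\subsection{Cell structures and the splitting}

We say that an $HB$-module $X$ has \emph{finite type} if it is bounded below and its underlying homotopy groups are finitely generated over $B$. This property is preserved by cofibers and by smashing with virtual representation spheres. The module $\overline T$ has finite type by \S\ref{secfacts} ii).

\begin{lemma}\label{cells}
Let $X$ be an $HB$-module of finite type.
\begin{enumerate}
\item If $H\kappa\wedge_{HB}X$ is connective, respectively contractible, then so is $X$.
\item Suppose that $H\kappa\wedge_{HB}X\simeq\bigvee_j\Sigma^{U_j}H\kappa$ for a sequence of representations $U_1\subset U_2\subset\cdots$ which is finite or satisfies $\dim U_j^G\to\infty$. Then $X$ is the colimit of a sequence $0=X_0\to X_1\to\cdots$ with $X_j/X_{j-1}\simeq\Sigma^{U_j}HB$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i) it suffices to treat connectivity. The underlying spectrum is connective by Nakayama's lemma, applied to its lowest homotopy group. If $\Tr B=A$ then $\Phi X=0$. Otherwise $\pi_0\Phi HB=A/\Tr B$ is an Artinian local ring with residue field $\kappa=\pi_0\Phi H\kappa$. If $M$ is the lowest non-zero homotopy group of $\Phi X$, then $\Phi(H\kappa\wedge_{HB}X)$ has the group $\kappa\otimes_{A/\Tr B}M$ in the same degree. This is non-zero because the maximal ideal is nilpotent. Thus $\Phi X$ is connective.

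For ii) we construct modules $X=Y_0\to Y_1\to\cdots$ of finite type with $H\kappa\wedge_{HB}Y_j\simeq\bigvee_{i>j}\Sigma^{U_i}H\kappa$. Given $Y_{j-1}$, the module $\Sigma^{-U_j}Y_{j-1}$ is connective by i). Since $H\fm$ is connective, the map
\[\pi_{U_j}Y_{j-1}\longrightarrow\pi_{U_j}(H\kappa\wedge_{HB}Y_{j-1})\]
is onto. We lift the inclusion of the first summand to a map $\Sigma^{U_j}HB\to Y_{j-1}$, and let $Y_j$ be its cofiber. By i) the connectivity of $Y_j$ tends to infinity, or the last $Y_j$ vanishes. We take $X_j$ to be the fiber of $X\to Y_j$.
\end{proof}

\begin{proof}[Proof of \ref{thmadd}]
We start with cases (T) and (R). Since $V\subset\rho$, Lemma \ref{cells} applies to the wedge of Proposition \ref{residue}. Thus $\overline T$ is built from $HB$-cells of dimensions $(k-1)\rho+V$ and $k\rho$, for $k\in J$, attached in increasing order. Let $T_k$ be the stage formed by the cells of underlying dimension at most $2k$. By Lemma \ref{different}, for $k\in J$ the quotient $T_k/T_{k-1}$ is the cofiber of a map
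\[\Sigma^{k\rho-1}HB\longrightarrow\Sigma^{(k-1)\rho+V}HB\simeq\Sigma^{k\rho-1}H\uD.\]
This map is given by an element $c_k\in\pi_0H\uD=\fD_A^{-1}$.

The underlying cellular chain complex has a free $B$-module of rank one in degrees $2k-1$ and $2k$, for $k\in J$, and it is rationally acyclic by \S\ref{secfacts} ii). Inducting from the bottom degree, we see that its differentials out of odd degrees vanish and that all the $c_k$ are non-zero. Therefore
\[\fD_B^{-1}/c_kB\cong\THH_{2k-1}(B)\cong\fD_B^{-1}/kB.\]
By comparing orders, $c_k/k$ is a unit of $B$. It lies in $K$, so it is a unit of $A$, and
\[T_k/T_{k-1}\simeq\Sigma^{k\rho-1}H(\uD/k).\]
The same formula holds for $k\notin J$. Indeed, we are then in case (T) and $\THH_{2k-1}(B)=0$, so both sides vanish.

Suppose inductively that $T_{k-1}\simeq\bigvee_{l<k}\Sigma^{l\rho-1}H(\uD/l)$. In order to see that the boundary map $T_k/T_{k-1}\to\Sigma T_{k-1}$ is null, it suffices to show that there are no essential maps to $\Sigma T_{k-1}$ from the two cells of $T_k/T_{k-1}$. The relevant groups are
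\[\pi_{(k-l)\rho}H(\uD/l)\qquad\text{and}\qquad\pi_{(k-l-1)\rho+V}H(\uD/l),\qquad\text{for }l<k.\]
They vanish by the first line of \eqref{vanish}, except possibly when $V=\sigma$ and $l=k-1$. In that case we get the kernel of the restriction of a constant Mackey functor, which is also zero. The filtration therefore splits, and
\begin{equation}\label{localsplit}
\overline T\simeq\bigvee_{k\geq1}\Sigma^{k\rho-1}H(\uD/k).
\end{equation}

If $w$ is non-trivial and $\fp$ is unramified, then \eqref{localsplit} follows from case (T) for the field $K$ and Lemma \ref{localize}. Finally, the cofiber of $H\cO_L\to\THR(\cO_L)$ is rationally trivial, since this holds for its underlying spectrum and for the ring $\Phi H\cO_L$. As $K/\cO_K$ is the sum of its localizations, a rationally trivial $H\cO_L$-module is the wedge of its localizations at the primes of $\cO_K$. This applies also to the modules $H(\uD/k)$, and the theorem follows from Lemma \ref{localize} and \eqref{localsplit}.
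\end{proof}

\section{The geometric fixed points}\label{secgeom}

In this section $w$ is non-trivial. The ring $E=\Phi HB$ vanishes unless $\fp$ is a ramified prime above $2$, so we assume this. The ideal $\Tr B$ is generated by $2$ and $\Tr\varpi$, and we write
\[\Tr B=n^mA,\qquad\bar A=A/n^m,\qquad\delta=\frac{\varpi-\bar\varpi}{n^m}=\frac{2\varpi-\Tr\varpi}{n^m}.\]
Here $m\geq1$ and $\bar A$ is an $\F_2$-algebra. The element $\delta$ lies in $B$ and is not divisible by $n$. Hence it generates the kernel of $\Tr$, and $d\in\{2m,2m+1\}$. We choose $c\in B$ with $\Tr(c)=n^m$, so that $c,\delta$ is an $A$-basis of $B$.

\begin{theorem}\label{thmgeom}
There is an isomorphism of graded rings
\[
\pi_\ast\Phi\THR(B)\cong\bar A[b_1,b_2,y_1,y_2,\varepsilon]/\big(y_i^2=\Nm(\delta)b_i,\ \varepsilon^2=\Nm(c)(b_1+b_2)\big),
\]
with $|b_i|=2$ and $|y_i|=|\varepsilon|=1$. The classes $b_i$ and $y_i$ come from the $i$-th factor of $E\wedge_BE$.
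\end{theorem}

We need a chain model for $E$. Since $A=(HB)^G$ is the connective cover of $B^{hG}$, the Tate square shows that the $A$-algebra $E$ is the connective cover of $B^{tG}$. The latter is obtained from the algebra of normalized cochains of $G$ with values in $B$ by inverting the periodicity cocycle. Hence $E$ is modeled by the differential graded $A$-algebra
\[
\cC=A\oplus Bs\oplus Bs^2\oplus\cdots,\qquad|s|=1,\qquad sr=\bar rs,\qquad\partial(rs^j)=(\bar r-(-1)^jr)s^{j-1},
\]
where $r\in B$. Setting $b=[s^2]$ and $y=[\delta s]$, we find
\begin{equation}\label{tate}
\pi_\ast E=\bar A[b,y]/(y^2=\Nm(\delta)b).
\end{equation}
On $\pi_0$ the Frobenius $B\to E$ is the ring homomorphism $\Nm\colon B\to\bar A$. Its kernel is $\fm^m$, and by counting elements it induces an isomorphism $B/\fm^m\cong\bar A$.

The $A$-algebra structure modeled by $\cC$ is not the restriction of the Frobenius structure. The two are related as follows.

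\begin{lemma}\label{twostructures}
The map $\Sph[z]\to B\to E$, defined by $z\mapsto\varpi$ and the Frobenius, is homotopic as a map of commutative ring spectra to the map $\Sph[z]\to A\to E$ defined by $z\mapsto n$.
\end{lemma}

\begin{proof}
The equivalence $\Sph[\N]\simeq\Phi N\Sph[\N]=\Phi\Sph[\N\times\N]$ is induced by the diagonal $\N\to\N\times\N$. This is a map of monoids with involution, for the trivial involution on $\N$. By naturality of the Frobenius, the first map is obtained by applying $\Phi$ to $\Sph[\N]\to\Sph[\N\times\N]\to HB$. This composite is induced by the monoid map $\N\to A$ which sends the generator to $\varpi\bar\varpi=n$.
\end{proof}

\begin{proof}[Proof of \ref{thmgeom}]
We construct $\varepsilon$ in a universal example. Let $U$ be the associative $\Sph[z]$-algebra obtained by freely adjoining a null-homotopy $h$ of $z^m$. It is graded by weight, where $z$ and $h$ have weights $1$ and $m$. The ring $\Z\wedge U$ is the free algebra $\Z[z]\langle h\rangle$ with $\partial h=z^m$, whose homology is $(\Z[z]/z^m)[h^2]$ (compare the examples of \cite{DS}). In weight $2m$ this is a copy of $\Z$ in degree $2$. By the Hurewicz theorem, $h^2$ lifts uniquely to a class $v\in\pi_2U$ of weight $2m$.

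Similarly, the homology of $U\wedge_{\Sph[z]}U$ is free on the class $h_1-h_2$ in weight $m$, and on the classes $h_1^2$ and $h_2^2$ in weight $2m$. Thus $h_1-h_2$ lifts to a homotopy class $\varepsilon$ of weight $m$. Since $h_1$ and $h_2$ anticommute, the Hurewicz theorem gives $\varepsilon^2=v_1+v_2$.

Consider the map of differential graded algebras $\Z[z]\langle h\rangle\to\cC$ given by $z\mapsto n$ and $h\mapsto cs$. By Lemma \ref{twostructures} it defines a map $U\to E$ of $\Sph[z]$-algebras for the Frobenius structure. It sends $v$ to $[cscs]=\Nm(c)b$. We obtain a ring map $U\wedge_{\Sph[z]}U\to E\wedge_BE$, and the image of $\varepsilon$ satisfies the stated relation.

Since $B$ is a discrete valuation ring, there is a K\"unneth exact sequence
\[0\to\pi_\ast E\otimes_B\pi_\ast E\longrightarrow\pi_\ast(E\wedge_BE)\longrightarrow\Sigma\Tor_1^B(\pi_\ast E,\pi_\ast E)\to0.\]
As $\pi_\ast E$ is free over $B/\fm^m$, the right-hand term is a free module of rank one over the left-hand term, on a generator of $\Tor^B_1(B/\fm^m,B/\fm^m)$. The class $h_1-h_2$ maps to a generator of $\Tor_1^{\Z[z]}(\Z[z]/z^m,\Z[z]/z^m)$, and hence $\varepsilon$ maps to such a generator. Therefore $1,\varepsilon$ is a basis of $\pi_\ast(E\wedge_BE)$ over $\pi_\ast E\otimes_{\bar A}\pi_\ast E$, and we conclude by \eqref{tate}.
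\end{proof}

We can now read off the homotopy groups of the fixed points. Let $Z_1$ be the kernel of $\Tr\colon\fD_L^{-1}/\cO_L\to\fD_K^{-1}/\cO_K$, and for $j\geq2$ let
\[Z_j=\{r\in\fD_L^{-1}/j\cO_L\mid\bar r=(-1)^jr\}.\]

\begin{cor}\label{corfix}
If $w$ is non-trivial, then $\pi_0(\THR(\cO_L)^G)\cong\cO_K$, and for $j\geq1$
\begin{align*}
\pi_{2j}(\THR(\cO_L)^G)&\cong(\cO_K/\Tr\cO_L)^{\oplus2j},\\
\pi_{2j-1}(\THR(\cO_L)^G)&\cong(\cO_K/\Tr\cO_L)^{\oplus(2j-2)}\oplus Z_j.
\end{align*}
\end{cor}

\begin{proof}
The $k$-th summand of Theorem \ref{thmadd} contributes the group $\pi_{i-k\sigma}H(\uD/k)$ in degree $i+k-1$, for $0\leq i\leq k$. For $i=k$ this is $Z_k$ by \eqref{chains}. For $i<k$ it is $\pi_i\Phi H(\uD/k)$, which is concentrated at the ramified primes above $2$. At such a prime, Lemma \ref{different} shows that $\Phi H(\uD/k)$ is the cofiber of a map of $E$-modules $E\to\Sigma E$, which must be null. By \eqref{tate} we get zero for $i=0$, and two copies of $\cO_K/\Tr\cO_L$ for $0<i<k$. A given degree $l$ arises from $\lfloor l/2\rfloor$ pairs $(i,k)$ of the latter kind.
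\end{proof}

\section{Multiplicative structures}\label{secmult}

In the next definition $B$ is either $\cO_L$ or one of its localizations at a prime of $\cO_K$. We write $HB[x]=\bigvee_{k\geq0}\Sigma^{k\rho}HB$ for the free associative $HB$-algebra on a class $x$ of degree $\rho$. We put $\Omega=\Sigma^\rho H\uD$, we let $dx\in\pi_\rho\Omega$ be the class given by $1$, and we let $HB\oplus\Omega$ be the split square-zero extension.

\begin{defn}\label{defmodel}
The associative $HB$-algebra $\cR(B)$ is the pullback of
\[HB[x]\xrightarrow{\ x\mapsto x\ }HB[x]\wedge_{HB}(HB\oplus\Omega)\xleftarrow{\ x+dx\ \leftarrow\ x\ }HB[x].\]
\end{defn}

The symmetry of $S^\rho\wedge S^\rho$ has underlying degree one, so it acts as the identity on $H\Z$-modules. Therefore $(x+dx)^k=x^k+kx^{k-1}dx$, and there is a fiber sequence of modules
\begin{equation}\label{fiberseq}
\cR(B)\longrightarrow HB[x]\stackrel{\partial}{\longrightarrow}HB[x]\wedge_{HB}\Omega,\qquad\partial(x^k)=kx^{k-1}dx.
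\end{equation}
Theorem \ref{thmadd} thus says that $\THR(\cO_L)$ and $\cR(\cO_L)$ are always equivalent as modules.

\begin{theorem}\label{thmmult}
The associative $H\cO_L$-algebras $\THR(\cO_L)$ and $\cR(\cO_L)$ are equivalent if and only if $w$ is trivial or $L/K$ is weakly ramified.
\end{theorem}

\begin{example}
Let $L=\Q(\zeta)$ be a non-real cyclotomic field with complex conjugation. Then $\fD_{L/K}$ is generated by $\zeta-\zeta^{-1}$, which has valuation at most $2$ at every prime. Hence $\THR(\Z[\zeta])\simeq\cR(\Z[\zeta])$. For $\Q(\sqrt2)$ with its Galois involution we have $d=3$ at the prime $2$, and the two algebras are not equivalent.
\end{example}

We prove the two directions of Theorem \ref{thmmult} one prime at a time.

\subsection{Weak ramification}

\begin{prop}\label{weak}
In case {\rm(T)}, and in case {\rm(R)} with $d\leq2$, there is an equivalence of associative $HB$-algebras $\THR(B)\simeq\cR(B)$.
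\end{prop}

Under these hypotheses we define a unit $t\in B$ by
\[t=1+\varpi\ \text{ in case (T)},\qquad t=\frac{1+\varpi}{1+\bar\varpi}\ \text{ if }d=1,\qquad t=\frac{\varpi}{\bar\varpi}\ \text{ if }d=2.\]
Then $t-1$ is a uniformizer. We have $\bar t=t$ in case (T) and $\bar t=t^{-1}$ in case (R). Let $\Pi$ be an infinite cyclic group, with the trivial involution in case (T) and with inversion in case (R). Sending a generator to $t$ and to $1$ defines maps of commutative $G$-ring spectra $\Sph[\Pi]\to HB$ and $\Sph[\Pi]\to\Sph$.

\begin{lemma}\label{unit}
The induced map $HB\wedge_{\Sph[\Pi]}\Sph\to H\kappa$ is an equivalence.
\end{lemma}

\begin{proof}
In case (T) the source is the cofiber of $t-1$ on $HB$. In case (R) the same argument applies to the underlying spectra. Since $\Phi\Sph[\Pi]=\Sph$, on geometric fixed points we get the map $\Phi HB\to\Phi H\kappa$, with fiber $\Phi H\fm$. The ideal $\fm$ has the $A$-basis $t-1$, $\Nm(t-1)$, and
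\[\Nm(t-1)=-(t-1)-(\bar t-1).\]
Hence $t-1,\bar t-1$ is also a basis. It follows that $H\fm\simeq G_+\wedge HA$, and so $\Phi H\fm=0$.
\end{proof}

The map $(g_0,\dots,g_k)\mapsto(g_0\cdots g_k;g_1,\dots,g_k)$ induces an isomorphism of topological abelian groups with involution $B^{di}\Pi\cong\Pi\times\TT$. Here $\TT=B^\sigma\Pi$ is the real bar construction. It is equivalent to $\mathbb{R}/\Z$, with the involution $-1$ in case (T) and the trivial involution in case (R). Thus $\TT\simeq S^V$, and
\[\THR(\Sph[\Pi])\simeq\Sph[\Pi]\wedge\Sph[\TT].\]
In particular $\THR(B)$ is a commutative algebra over $R=HB\wedge\TT_+$.

\begin{lemma}\label{relative}
\begin{enumerate}
\item The augmented commutative $HB$-algebra $R$ is equivalent to the split square-zero extension $HB\oplus\Sigma^{-1}\Omega$.
\item The associative $HB$-algebra $T'=\THR(B)\wedge_RHB$ is equivalent to $HB[x]$.
\end{enumerate}
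\end{lemma}

\begin{proof}
Let $\Z\oplus\TT$ be the split square-zero extension of topological rings with involution. The multiplicative map $g\mapsto(1,g)$ induces a map of augmented commutative algebras $H\Z\wedge\TT_+\to H\Z\oplus H\TT$. We have $H\TT\simeq\Sigma^\sigma H\Pi\simeq\Sigma^VH\Z$, because in case (R) the spectrum $H\Pi$ is the cofiber $\Sigma^{1-\sigma}H\Z$ of $H\Z\to G_+\wedge H\Z$. On augmentation ideals we thus get a self-map of the module $\Sigma^VH\Z$, that is, an integer. This integer is $\pm1$ by the Hurewicz theorem for the underlying circle. Part i) follows by base change and Lemma \ref{different}.

For ii), the module $T'$ is connective. It has finite type, since the bar construction filters it with quotients $\Sigma^{j(V+1)}\THR(B)$ for $j\geq0$. By Lemma \ref{unit} and \S\ref{secfacts} i) there are equivalences of $H\kappa$-algebras
\[H\kappa\wedge_{HB}T'\simeq\THR(B)\wedge_{\THR(\Sph[\Pi])}\Sph\simeq\THR(HB\wedge_{\Sph[\Pi]}\Sph)\simeq\THR(\kappa).\]
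By Lemma \ref{cells}, $T'$ has one cell in each dimension $j\rho$. The groups $\pi_{j\rho-1}HB$ vanish for $j\geq1$ by \eqref{vanish}, so $T'$ is the wedge of its cells. We can therefore lift the free generator of $\THR(\kappa)$ to $\pi_\rho T'$. The resulting algebra map $HB[x]\to T'$ is an equivalence, by Lemma \ref{cells} i) applied to its cofiber.
\end{proof}

\begin{proof}[Proof of \ref{weak}]
By Lemma \ref{relative} i), the augmented commutative algebra $R$ is the pullback of the unit maps $HB\to HB\oplus\Omega\leftarrow HB$. We apply the exact functor $\THR(B)\wedge_R-$. This expresses $\THR(B)$ as a pullback of $HB$-algebras
\[T'\stackrel{\eta_1}{\longrightarrow}\THR(B)\wedge_R(HB\oplus\Omega)\stackrel{\eta_2}{\longleftarrow}T'.\]
The first leg identifies the middle term with $T'\wedge_{HB}(HB\oplus\Omega)$, in such a way that $\eta_1$ is the inclusion. Both legs are sections of the projection to $T'$.

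Now we identify $T'$ with $HB[x]$. Since this algebra is free, $\eta_2$ is determined as a map of associative algebras by $\eta_2(x)$. By \eqref{vanish} we have $\pi_\rho(HB[x]\wedge_{HB}\Omega)=\fD_A^{-1}dx$, and so $\eta_2(x)=x+\lambda\,dx$ for some $\lambda\in\fD_A^{-1}$. The first underlying homotopy group of the pullback is then $\fD_B^{-1}/\lambda B$. It is also $\THH_1(B)\cong\fD_B^{-1}/B$, so $\lambda$ is a unit of $A$. After rescaling $\Omega$ by this unit we obtain the diagram of Definition \ref{defmodel}.
\end{proof}

\subsection{The obstruction in higher ramification}

\begin{prop}\label{strong}
In case {\rm(R)} with $d\geq3$, the associative $HB$-algebras $\THR(B)$ and $\cR(B)$ are not equivalent.
\end{prop}

\begin{proof}
We use the notation of \S\ref{secgeom}. The ring $\Phi HB[x]$ is the free associative $E$-algebra $E[\xi]$ on a class $\xi$ of degree $1$. It is modeled by $\cC\otimes\Z[\xi]$, and its homotopy ring is the polynomial ring $(\pi_\ast E)[\xi]$. By Lemma \ref{different} we have $\Phi\Omega\simeq\Sigma^2E$, so $dx$ maps to zero in $\pi_1\Phi\Omega$. By \eqref{fiberseq}, the map $\Phi\cR(B)\to E[\xi]$ is therefore onto on homotopy groups. An equivalence $\THR(B)\simeq\cR(B)$ would give a map of associative $E$-algebras
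\[q\colon E\wedge_BE\longrightarrow E[\xi]\]
which is onto on homotopy groups, with $q(b_1)=b$ and $q(y_1)=y$. We show that no such map exists.

Modulo the ideal $(b,y)$ we can write
\[q(b_2)\equiv\beta\xi^2,\qquad q(y_2)\equiv\gamma\xi,\qquad q(\varepsilon)\equiv\gamma'\xi,\]
with coefficients in $\bar A$. The relations of Theorem \ref{thmgeom} give
\[\gamma^2=\Nm(\delta)\beta\qquad\text{and}\qquad\gamma'^2=\Nm(c)\beta.\]
By surjectivity $\gamma$ or $\gamma'$ is a unit, and hence $\beta$ is a unit. The ring homomorphism $\Nm\colon B\to\bar A$ is onto, it restricts to squaring on $A$, and $B=Ac+A\delta$. Since $\bar A$ has characteristic $2$, every element of $\beta\bar A=\bar A$ is thus a square. But $n$ is not a square in $A/n^m$ when $m\geq2$. This settles the case $d\geq4$.

Now let $d=3$. Then $m=1$, $\bar A=\kappa$, and $\delta$ is a uniformizer of $B$. The coefficient $2/n$ of $\varpi$ in $\delta$ is therefore a unit, and $\Nm(\delta)=2\nu$ for a unit $\nu\in A$. Thus $y^2=0$ and $\gamma=0$. The relation for $\varepsilon^2$ now reads $\gamma'^2\xi^2=\Nm(c)(b+q(b_2))$. Hence the restriction $f\colon E\to E[\xi]$ of $q$ to the second factor is a map of ring spectra which is the identity on $\pi_0$, and
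\[f(y)\in\kappa y,\qquad f(b)=b+\beta\xi^2,\qquad\beta\neq0.\]

We exclude such a map by means of the fourth Massey power of $y$. The map $f$ need not be $\Z$-linear for the structure modeled by $\cC$, so we use a universal example over the sphere. Let $W$ be the spherical group ring of the loop group of $\mathbb{C}P^3$. By \cite{AH}, the algebra $\Z\wedge W$ is modeled by the free algebra
\[\Z\langle a_1,a_2,a_3\rangle,\qquad|a_i|=2i-1,\qquad\partial a_2=a_1^2,\qquad\partial a_3=a_1a_2+a_2a_1.\]
The cycles $a_1$ and $\omega=a_1a_3+a_2^2+a_3a_1$ are Hurewicz images of classes in $\pi_\ast W$. Up to sign these come from the bottom cell and from the Hopf map $S^7\to\mathbb{C}P^3$.

The assignment
\[a_1\mapsto\delta s,\qquad a_2\mapsto\nu s^3,\qquad a_3\mapsto0\]
is a map of differential graded algebras to $\cC$. It defines a ring map $W\to E$ which sends the two homotopy classes to $y$ and $\nu^2b^3$. Its composite with $f$ extends to a map of $\Z$-algebras $\Z\wedge W\to E[\xi]$. By cofibrancy this is represented by a map of differential graded algebras $g\colon\Z\langle a_1,a_2,a_3\rangle\to\cC\otimes\Z[\xi]$, and
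\[[g(a_1)]=f(y)\in\kappa y,\qquad[g(\omega)]=f(\nu^2b^3)=\nu^2(b+\beta\xi^2)^3.\]
By the first equation, the coefficient $\mu$ of $\xi$ in $g(a_1)$ lies in $nA$. Let $r\in B$ be the coefficient of $s\xi^2$ in $g(a_2)$. Comparing the coefficients of $\xi^2$ in $\partial g(a_2)=g(a_1)^2$ gives $\Tr(r)=\mu^2\in n^2A$. Therefore $r\in nAc+A\delta\subset\fm$.

Reduction modulo $\fm$ is a map of differential graded algebras from $\cC\otimes\Z[\xi]$ to the commutative $\F_2$-algebra $\kappa[s,\xi]$ with zero differential. It sends $g(\omega)$ to the square of the image of $g(a_2)$, in which the coefficient of $s^2\xi^4$ is $r^2=0$. By the second equation it also sends $g(\omega)$ to $\nu^2(s^2+\beta\xi^2)^3$, in which this coefficient is $\nu^2\beta^2\neq0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of \ref{thmmult}]
Both algebras commute with localization at the primes of $\cO_K$, so the condition is necessary by Proposition \ref{strong}. If the condition holds, then their localizations are equivalent at every prime. This is Proposition \ref{weak} in cases (T) and (R). At the unramified primes it follows from case (T) for $K$ by the base change of Lemma \ref{localize}.

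Let $Y$ be either of the two algebras. By Theorem \ref{thmadd} and \eqref{fiberseq}, its underlying and equivariant homotopy groups are finitely generated over $\cO_K$. Hence $Y\to\prod_\fp Y_\fp$ is an equivalence modulo every positive integer, and $Y$ is the pullback of
\[\textstyle\prod_\fp Y_\fp\longrightarrow\big(\prod_\fp Y_\fp\big)_\Q\longleftarrow Y_\Q.\]
Here $Y_\Q\simeq HL$ is the initial rational $H\cO_L$-algebra. The diagram therefore depends only on the algebras $Y_\fp$, and the local equivalences assemble to a global one.
\end{proof}

\subsection{The bigraded homotopy ring}

We finish with the trivial involution. We recall the ring $\Lambda=\pi_{\ast,\ast}H\Z$ (see e.g.\ \cite{Greenlees}). Additively
\[\Lambda=\Z[a,u]/(2a)\ \oplus\ \bigoplus_{i\geq1}\Z\{2u^{-i}\}\ \oplus\ \bigoplus_{i,j\geq1}\Z/2\{\theta_{i,j}\},\]
with $|a|=(-1,-1)$, $|u|=(0,-2)$ and $|\theta_{i,j}|=(j-1,2i+j)$. The class $2u^{-i}$ is the transfer of an underlying generator. We have $a\theta_{i,j}=\theta_{i,j-1}$ and $u\theta_{i,j}=\theta_{i-1,j}$, where a class with a zero index vanishes, and the product of two classes $\theta$ is zero.

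Consider the differential graded algebra
\begin{equation}\label{dga}
(\Lambda\otimes\cO_K)[x]\stackrel{\partial}{\longrightarrow}(\Lambda\otimes\fD_K^{-1})[x]\,e,\qquad\partial(\lambda x^k)=k\lambda x^{k-1}e,\qquad e^2=0,
\end{equation}
where $|x|=(2,1)$ and $|e|=(1,1)$. The kernel of $\partial$ is spanned by $\Lambda\otimes\cO_K$ and by the elements $r\tau x^k$, where $\tau\in\Lambda$ is a monomial of order two and $r\in\cO_K$ satisfies $kr\in2\fD_K^{-1}$.

\begin{cor}\label{corring}
Let $\cO_K$ have the trivial involution. Then $\pi_{\ast,\ast}\THR(\cO_K)$ is additively the homology of \eqref{dga}. Its $\cO_K$-bilinear multiplication is the one induced from \eqref{dga}, except for the following products of cycles, which vanish in \eqref{dga}:
\begin{align*}
(2u^{-i})\cdot(r\,au^hx^k)&=\tfrac{kr}{2}\,\theta_{i-h-1,1}\,x^{k-1}e&&\text{for }i\geq h+2,\\
(r\,a^ju^hx^k)\cdot(r'\theta_{i,j}x^l)&=\tfrac{(k+l)rr'}{2}\,(2u^{h-i})\,x^{k+l-1}e&&\text{for }i\geq h+1.
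\end{align*}
\end{cor}

\begin{proof}
By Theorem \ref{thmmult} we may work with $\cR(\cO_K)$. It has an additional grading in which $x$ and $dx$ have weight one. The sequence \eqref{fiberseq} gives an extension
\[0\to\coker\partial\longrightarrow\pi_{\ast,\ast}\cR(\cO_K)\longrightarrow\ker\partial\to0.\]
Here $\coker\partial$ is a square-zero ideal, on which the quotient ring acts as in \eqref{dga}. If $\tau$ is a monomial of order two, then $\Lambda$ vanishes in bidegree $|\tau|+(1,0)$. Hence each cycle $r\tau x^k$ has a unique lift of weight $k$. This gives the additive statement. It also shows that the lifts of $r\tau x^k$ and $r'\tau'x^l$ multiply as in \eqref{dga} whenever the monomials $\tau$ and $\tau'$ have non-zero product. Three kinds of products remain. We calculate them from \eqref{chains}, using that the part of weight $k\geq1$ is $\Sigma^{k\rho-1}HM_k$ with $M_k=\fD_K^{-1}/k\cO_K$.

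Multiplication by $2u^{-i}$ is a restriction followed by a transfer. For degree reasons the restriction of $r\tau x^k$ vanishes unless $\tau=au^h$. In that case the class lies in the subgroup $\pi_{(2h+1)(1-\sigma)}HM_k=M_k[2]$ of elements killed by $2$, and it is the element $kr/2$. For odd $q$, the transfer $M_k\to\pi_{q(1-\sigma)}HM_k$ is zero if $q\geq-1$, and it is the projection to $M_k/2$ if $q\leq-3$. Taking $q=2(h-i)+1$ gives the first formula, and shows that the other products of this kind vanish.

Next let $\tau=a^ju^h$ and $\tau'=\theta_{i,j'}$. The class $r'\theta_{i,j'}x^l$ equals $a^q\cdot(r'\theta_{i,j'+q}x^l)$ for every $q\geq0$. If $h\geq i$ we take $q$ large. The product of $r\tau x^k$ and $r'\theta_{i,j'+q}x^l$ then lies in a part of $\coker\partial$ which is zero. If $h<i$ and $j\geq j'$, the same device shows that the product is $a^{j-j'+1}\cdot(rr'\theta_{i-h,1}x^{k+l})$. The class in parentheses is the element $(k+l)rr'/2$ of $M_{k+l}[2]$. By the second complex of \eqref{chains}, multiplication by $a$ on this group is the inclusion $M_{k+l}[2]\subset M_{k+l}$. This gives the second formula for $j=j'$. It gives zero for $j>j'$, because $a$ annihilates $2u^{h-i}$.

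Finally, the classes $r\theta_{i,j}x^k$ are infinitely divisible by $a$, and we have just seen that they are annihilated by a power of $a$. The product of two of them is therefore zero.
\end{proof}

\begin{example}
The exceptional products do not occur in the bidegrees $(\ast,0)$. Thus $\pi_\ast(\THR(\Z)^G)$ is the part of the homology ring of $\Z[a,u,x,e]/(2a,e^2)$, with $\partial x=e$, which lies in these bidegrees. In degrees $1$ and $2$ it is generated by $a^2xe$ and $a^2x^2$. The first class squares to zero and the second is not nilpotent, in agreement with \cite[\S5.4]{DMPR}.
\end{example}

\phantomsection\end{document}
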